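# A short proof of the Kimura–Stasheff–Voronov theorem on $C_\infty$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura, Stasheff and Voronov proved that an algebra over the singular chains of the genus zero Deligne–Mumford operad is a $C_\infty$-algebra, provided that chains above the middle dimension act by zero. We prove this by filling cycles in one family of open sets of configurations, each contracted by two straight-line motions. The proof uses no spectral sequence, Koszul duality or Hodge theory, and nothing about the homology of moduli spaces. It works over any commutative ring and gives the same operations as the original proof.

## 1. Introduction

### The theorem

Let $\overline{\mathcal M}(n)=\overline{\mathcal M}_{0,n+1}$ for $n\ge2$, and let $\overline{\mathcal M}(1)$ be a point. Gluing curves makes these spaces an operad. Its singular chains form a dg operad by the Eilenberg–Zilber map.

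We use the shuffle definition of a $C_\infty$-algebra, as in [KSV, §1]. Let $(V,Q)$ be a chain complex, and let $W=sV$ be its suspension, with differential $d=-sQs^{-1}$. Tensor products and permutations follow the Koszul sign rule. For multilinear operations on $W$, put
$$\partial f=df-(-1)^{|f|}fd,\qquad f\circ_i g=f(1\otimes\dots\otimes g\otimes\dots\otimes1),$$
with $g$ in position $i$. An *$A_\infty$-structure* is a family of maps $b_n:W^{\otimes n}\to W$ of degree $-1$, for $n\ge2$, such that
$$\partial b_n+e_n=0,\qquad\text{where}\quad e_n=\sum_{\substack{r+l=n+1\\ r,l\ge2}}\ \sum_{i=1}^r b_r\circ_i b_l. \tag{1}$$
It is a *$C_\infty$-structure* if, for all $p,q\ge1$,
$$\sum_\tau b_{p+q}\,\tau=0, \tag{2}$$
where $\tau$ runs over the shuffles of the first $p$ tensor factors with the last $q$. The operations on $V$ itself are $m_n=s^{-1}b_ns^{\otimes n}$.

**Theorem.** *There are chains $c_n\in C_{n-2}(\overline{\mathcal M}(n);\mathbb Z)$, $n\geq 2$, with $c_2$ the point $\overline{\mathcal M}(2)$, that have the following property. Let $R$ be a commutative ring. Let $(V,Q)$ be an algebra over $C_*(\overline{\mathcal M};R)$ whose structure map $\mu$ vanishes on $C_{n-1}(\overline{\mathcal M}(n);R)$ for every $n\ge2$. Then the operations $m_n=\mu(c_n)$ make $(V,Q)$ a $C_\infty$-algebra.*

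This contains the main theorem of [KSV] (Theorem 0.1), which assumes that $\mu$ vanishes on $C_k(\overline{\mathcal M}(n))$ for all $k>n-2$. In §4 we show that $c_n$ can be taken to be a fundamental chain of the real associahedron. We also check that the $m_n$ are the operations of [KSV].

### Previous proofs

I know of two routes to the theorem.

1. The original proof [KSV] uses the operad of spectral sequences of the stratification of $\overline{\mathcal M}$. Following Beilinson and Ginzburg, it identifies one row of $E^1$ with the cobar construction of the Lie cooperad. This takes Lefschetz duality, Arnold's vanishing theorem, and Cohen's identification of the top homology of $\mathcal M_{0,n+1}$ with $\mathrm{Lie}(n)$.

2. Guillén, Navarro, Pascual and Roig [GNPR] proved that $C_*(\overline{\mathcal M};\mathbb Q)$ is formal. In characteristic zero the $C_\infty$ operad is cofibrant, so its map to $H_0(\overline{\mathcal M})$ lifts to chains. This gives a $C_\infty$-structure even without the vanishing hypothesis. The deduction is short, but the formality theorem rests on Hodge theory for currents, minimal models of operads and descent. It does not identify the higher operations.

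### What is new

The contribution is the proof in §§2–3. It also shows that the theorem holds over every commutative ring, and that the hypothesis is needed only in degree $n-1$.

The idea is to construct a product on the bar construction of $V$ for which the bar differential is a derivation. This product is the shuffle product plus correction terms. The correction with $n$ inputs is given by a chain of dimension $n-1$, so the hypothesis kills it. The derivation property then becomes (2).

Getzler and Jones [GJ] saw that configurations on one line and on two lines govern the differential and the product of a bar construction. Their cellular argument had an error, found by Tamarkin. Voronov [V] repaired it using a coarser stratification and its spectral sequence; see also [M].

Here the cells are replaced by open sets. No boundary of a cell has to be analysed, and we obtain singular chains directly. The filling argument is the classical method of acyclic carriers. For related uses of pairwise conditions on configurations see [Be], and for lifting arguments on bar constructions see [Fr].

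The only outside inputs are the existence of collars and the basic properties of the Fulton–MacPherson operad, stated next.

## 2. Contractible sets of configurations

For $n\ge2$, let $F^\circ(n)$ be the space of $n$ distinct points $z_1,\dots,z_n\in\mathbb C$, modulo translations and positive dilations. It embeds in a product of circles and closed intervals by means of the directions and ratios
$$\theta_{ij}=\frac{z_j-z_i}{|z_j-z_i|}\in S^1,\qquad \frac{|z_j-z_i|}{|z_k-z_i|}\in[0,\infty].$$
The Fulton–MacPherson space $F(n)$ is its closure, and $F(1)$ is a point. We use three standard facts; see [GJ], [Si], [LV, Ch. 5] and [V, §1.1.2].

* **(F1)** $F(n)$ is a manifold with corners whose interior is $F^\circ(n)$.
* **(F2)** The spaces $F(n)$ form an operad. The composite $x(y_1,\dots,y_r)$ replaces the $\alpha$-th point of $x$ by an infinitesimal copy of $y_\alpha$. Directions within $y_\alpha$ are unchanged. For $\alpha\ne\beta$, the direction from a point of $y_\alpha$ to a point of $y_\beta$ is $\theta_{\alpha\beta}(x)$.
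* **(F3)** The maps $(z_1,\dots,z_n)\mapsto(\mathbb{CP}^1;z_1,\dots,z_n,\infty)$ extend to a map of operads $\pi:F\to\overline{\mathcal M}$. (A point of $F(n)$ is a stable curve with tangent directions at $\infty$ and at the nodes, and $\pi$ forgets these directions.)

Let $p,q\ge0$ and $n=p+q\ge1$. Call the labels $1,\dots,p$ *red* and the labels $p+1,\dots,n$ *blue*. Let $U_{p,q}\subset F(n)$ be the open set on which

* **(i)** $\operatorname{Re}\theta_{ij}>0$ whenever $i<j$ have the same colour;
* **(ii)** $\theta_{ij}\ne-\sqrt{-1}$ whenever $i$ is red and $j$ is blue.

In words, each colour runs from left to right, and no blue point lies directly below a red one.

**Lemma 1.** *$U_{p,q}$ is contractible.*

*Proof.* We may assume $n\ge2$. By (F1), $U_{p,q}$ is a topological manifold with boundary. Its boundary has a collar [Br], so it is homotopy equivalent to its interior $U_{p,q}\cap F^\circ(n)$.

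Restoring translations and dilations multiplies this interior by the contractible space $\mathbb C\times\mathbb R_{>0}$. The result is the set of all tuples $z_j=x_j+\sqrt{-1}\,y_j$ such that
$$x_1<\dots<x_p,\qquad x_{p+1}<\dots<x_n,\qquad y_i<y_j\ \text{ if } i\le p<j\text{ and }x_i=x_j.$$
These conditions already force the points to be distinct.

First keep the $x_j$ fixed, and move each $y_j$ linearly to $0$ if $j$ is red and to $1$ if $j$ is blue. Then move each $x_j$ linearly to $j$. Both motions preserve the conditions, and together they contract the set to a point. ∎

**Lemma 2.**

*(a) Inserting an element of $U_{l,0}$ at a red point of an element of $U_{p,q}$ gives an element of $U_{p+l-1,q}$. Inserting it at a blue point gives an element of $U_{p,q+l-1}$.*

*(b) Let $x\in U_{r,0}$ and $y_\alpha\in U_{p_\alpha,q_\alpha}$ for $1\le\alpha\le r$. In $x(y_1,\dots,y_r)$, number first the red points of $y_1,\dots,y_r$ in order, and then the blue ones. The result lies in $U_{\sum p_\alpha,\sum q_\alpha}$.*

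*Proof.* Use (F2). In (a), two inserted points have the same colour and satisfy (i). Every other pair inherits its colours, order and direction from the outer configuration.

In (b), a pair within one $y_\alpha$ inherits its colours, order and direction from $y_\alpha$. For $\alpha<\beta$, the direction from a point of $y_\alpha$ to a point of $y_\beta$ has positive real part. This gives (i). It also gives (ii), because such a direction is not vertical. ∎

## 3. Proof of the theorem

Let $P=C_*(F;\mathbb Z)$. We first work in the free $P$-algebra $A$ on cycles $a_1,a_2,\dots$ of degree $0$, and put $W=sA$. A chain $c\in C_k(F(n))$ gives an operation
$$\tilde c=s\,c\,(s^{\otimes n})^{-1}:W^{\otimes n}\to W\qquad\text{of degree }k+1-n.$$
Since $A$ is free, $c(a_1,\dots,a_n)$ determines $c$. So $c\mapsto\tilde c$ is injective. It respects boundaries, compositions and permutations, up to signs that are the same in every $P$-algebra.

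Say that $\tilde c$ is *carried by* $U\subset F(n)$ if $c$ is a chain in $U$. Lemma 1 gives the following principle.

> **Filling.** Let $e=\tilde c$ be carried by $U_{p,q}$, with $\partial e=0$. Suppose that $c$ has positive dimension or is a difference of two points. Then $\partial f+e=0$ for some $f$ carried by $U_{p,q}$.

Let $B=\bigoplus_{n\ge0}W^{\otimes n}$ be the coalgebra of words, with the deconcatenation coproduct $\Delta$. Its primitive elements are those of $W$. Maps $b_1=d,b_2,b_3,\dots$ of degree $-1$ define a coderivation
$$D=\sum_{i,l,j} 1^{\otimes i}\otimes b_l\otimes1^{\otimes j}$$
of $B$. Its square is the coderivation with components $\partial b_n+e_n$. Thus (1) says that $D^2=0$.

### Step 1. There are $b_n$ carried by $U_{n,0}$ that satisfy (1)

Let $b_2$ be given by the configuration $(z_1,z_2)=(0,1)$, and write the corresponding product on $A$ by juxtaposition. Let $n\ge3$, and suppose that $b_2,\dots,b_{n-1}$ have been chosen.

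Form $D$ with the remaining $b_l$ set to zero. Then $D^2$ vanishes on words of length less than $n$ and equals $e_n$ on $W^{\otimes n}$. Hence the identity $D\,D^2=D^2D$ gives $\partial e_n=0$.

By Lemma 2(a), $e_n$ is carried by $U_{n,0}$. Its chain has dimension $n-3$. For $n=3$ this chain is a difference of two points, because
$$e_3(sa_1\otimes sa_2\otimes sa_3)=s\big((a_1a_2)a_3-a_1(a_2a_3)\big).$$
Filling gives $b_n$.

### Step 2. A product on $B$

Put $h_{1,0}=h_{0,1}=\mathrm{id}_W$. Any choice of degree $0$ maps $h_{p,q}:W^{\otimes p}\otimes W^{\otimes q}\to W$, for $p+q\ge2$, defines a coalgebra map
$$H:B\otimes B\to B,\qquad H=\sum\,(h_{p_1,q_1}\otimes\dots\otimes h_{p_r,q_r})\,\tau,\qquad H(1\otimes1)=1.$$
On a pair of words $u\otimes v$, the sum runs over all factorizations $u=u_1\cdots u_r$ and $v=v_1\cdots v_r$. Here $u_\alpha$ and $v_\alpha$ have lengths $p_\alpha$ and $q_\alpha$, not both zero. The permutation $\tau$ rearranges $uv$ as $u_1v_1\cdots u_rv_r$.

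**Claim.** *The $h_{p,q}$ can be chosen, carried by $U_{p,q}$, so that $H$ is a chain map.*

Let $D_\otimes=D\otimes1+1\otimes D$ and $E=DH-HD_\otimes$. Since $H$ is a coalgebra map and $D,D_\otimes$ are coderivations of square zero,
$$\Delta E=(E\otimes H+H\otimes E)\Delta,\qquad DE+ED_\otimes=0. \tag{3}$$
The component of $E$ from $W^{\otimes p}\otimes W^{\otimes q}$ to $W$ is $\partial h_{p,q}+e_{p,q}$, where
$$
\begin{aligned}
e_{p,q}={}&\sum_{r\ge2}\ \sum b_r\,(h_{p_1,q_1}\otimes\dots\otimes h_{p_r,q_r})\,\tau\\
&-\sum_{l=2}^{p}\sum_{i=1}^{p-l+1}h_{p-l+1,q}\circ_i b_l
-\sum_{l=2}^{q}\sum_{j=1}^{q-l+1}h_{p,q-l+1}\circ_{p+j}b_l .
\end{aligned}\tag{4}
$$
Only $h$'s with fewer than $p+q$ inputs occur in (4).

The map $E$ vanishes on pairs of words of total length at most $1$. Let $n\ge2$. Suppose that the $h$'s with fewer than $n$ inputs have been chosen so that $E$ vanishes in total length less than $n$. By the first identity in (3), the values of $E$ in total length $n$ are primitive. So, however the remaining $h$'s are chosen,
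$$E=\partial h_{p,q}+e_{p,q}\quad\text{on }W^{\otimes p}\otimes W^{\otimes q},\qquad p+q=n.$$
The second identity in (3) now gives $\partial(\partial h_{p,q}+e_{p,q})=0$, that is, $\partial e_{p,q}=0$.

The operation $e_{p,q}$ is carried by $U_{p,q}$: apply Lemma 2(b) to the first line of (4) and Lemma 2(a) to the second. Its chain has dimension $n-2$. For $n=2$ we have $e_{2,0}=e_{0,2}=0$, and the chain of $e_{1,1}$ is a difference of two points, because
$$e_{1,1}(sa_1\otimes sa_2)=s(a_1a_2-a_2a_1).$$
Filling therefore gives $h_{p,q}$, carried by $U_{p,q}$, with
$$\partial h_{p,q}+e_{p,q}=0. \tag{5}$$
Now $E$ vanishes in total length $n$. The claim follows by induction.

### Step 3. Apply the hypothesis

Since $c\mapsto\tilde c$ is injective, (1) and (5) are identities between chains of $F$. They therefore hold in every $P$-algebra. In particular they hold in $V$, on which $P$ acts through $\mu\pi_*$.

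Let $c_n$ be the image under $\pi_*$ of the chain defining $b_n$. By (1), the operations $m_n=\mu(c_n)$ form an $A_\infty$-structure on $V$.

For $n=p+q\ge2$, the operation $h_{p,q}$ has degree $0$, so its chain has dimension $n-1$. By hypothesis **it acts on $V$ by zero**. Thus (5) gives $e_{p,q}=0$ on $V$.

Take $p,q\ge1$. Every $h$ in the second line of (4) has at least two inputs, so that line vanishes. In the first line, a term survives only if each of its $h$'s is $h_{1,0}$ or $h_{0,1}$. For these terms $r=p+q$, and $\tau$ runs once through the $(p,q)$-shuffles. Hence
$$0=e_{p,q}=\sum_\tau b_{p+q}\,\tau .$$
This is (2), and the theorem is proved. ∎

## 4. Identification of the operations

The proof above does not depend on this section. Here we check that it produces the intended structure.

### Independence of choices

Let $b'_n$ be a second family from Step 1, with coderivation $D'$. Run Step 2 with $D_\otimes=D'\otimes1+1\otimes D'$. The only change is that $b'_l$ replaces $b_l$ in the second line of (4).

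On $V$, equation (5) for $(p,q)=(n,0)$ then reads $b_n-b'_n=0$. So the operations on $V$ do not depend on the fillings chosen.

### Associahedra

Let $K_n\subset U_{n,0}$ be the closure in $F(n)$ of the set of real configurations $z_1<\dots<z_n$. It is Stasheff's associahedron [St], [Si]: a ball of dimension $n-2$ with facets $K_r\circ_iK_l\cong K_r\times K_l$, indexed as in (1).

Step 1 used only contractibility and closure under composition. It can therefore be run with $K_n$ in place of $U_{n,0}$.

The chain defining $b_n$ is then a fundamental chain of $(K_n,\partial K_n)$. Indeed, by induction the chain of $e_n$ is a cycle in $\partial K_n$ with multiplicity $\pm1$ on each facet. It therefore generates $\widetilde H_{n-3}(\partial K_n)\cong H_{n-2}(K_n,\partial K_n)$.

Thus $c_n$ can be taken to be a fundamental chain of the closed real cell $\pi(K_n)\subset\overline{\mathcal M}(n)$. For example, $\overline{\mathcal M}(3)$ is a sphere and $c_3$ is an arc of its equator. The three arcs in a shuffle relation make up the equator. The equator bounds a hemisphere, which $\mu$ kills.

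### Comparison with [KSV]

In [KSV], $m_n$ is obtained by applying $\mu$ to a relative cycle. That cycle represents the functional "coefficient of the word $x_1\cdots x_n$" under the isomorphisms
$$H_{n-2}\big(\overline{\mathcal M}(n),\ \overline{\mathcal M}(n)\setminus\mathcal M_{0,n+1}\big)\cong H^{n-2}(\mathcal M_{0,n+1})\cong \mathrm{Lie}(n)^*.$$

The brackets $[\dots[x_1,x_{\sigma(2)}],\dots,x_{\sigma(n)}]$, for permutations $\sigma$ fixing $1$, form a basis of $\mathrm{Lie}(n)$. The functional equals $1$ on the bracket with $\sigma=\mathrm{id}$ and $0$ on the others. Under Cohen's isomorphism [C], these brackets correspond up to sign to the tori
$$T_\sigma=\{z_1=0,\ z_{\sigma(2)}=1,\ |z_{\sigma(j)}|=j-1\ \text{ for }j\ge3\}.$$

The real cell misses $T_\sigma$ for $\sigma\ne\mathrm{id}$, and it meets $T_{\mathrm{id}}$ transversally in one point. So $c_n$ represents the class used in [KSV]. The two constructions give the same operations, up to orientation conventions.

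### Smooth chains

The maps in (F2) and (F3) are smooth, and smooth singular chains compute the homology of a manifold with corners. So the proof applies unchanged to smooth chains. In particular, a filtered topological gravity $\{\omega_n\}$ in the sense of [KSV, §4] is a $C_\infty$-algebra with
$$m_n=\pm\int_{\pi(K_n)}\omega_n .$$
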